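\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\dv}{\operatorname{\underline{dim}}}

\title[A short proof of the unfolding theorem]
{A short proof of the unfolding theorem for acyclic sign-skew-symmetric matrices}
\author{Claude}
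\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Huang and Li that the
tree attached to an acyclic sign-skew-symmetric matrix unfolds it. We show, more
generally, that every covering of such a matrix is an unfolding. The argument is
one induction on long exact sequences in the derived category of a quiver, and it
needs no Calabi--Yau category and no cluster tilting theory. As applications, we
recover the total sign-skew-symmetry of acyclic sign-skew-symmetric matrices and
the sign-coherence of their $c$-vectors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and preliminaries}

The cluster algebras of Fomin and Zelevinsky \cite{FZ} are built by repeatedly
mutating an integer matrix, and the construction requires every matrix that
appears to be sign-skew-symmetric. This is automatic if the first matrix is
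skew-symmetrizable. Without a symmetrizer it may fail, and one has infinitely
many matrices to check.

Unfolding replaces the matrix by a quiver with a group action, and its mutations
by mutations along orbits. For skew-symmetrizable matrices the method was
developed by Dupont \cite{Du}, by Felikson, Shapiro and Tumarkin \cite{FST}, and
by Demonet \cite{De}, who settled the acyclic case. Huang and Li \cite{HL}
allowed the quiver and the group to be infinite. They attached to each acyclic
sign-skew-symmetric matrix $B$ a tree $Q(B)$ with a group $\Gamma$, and proved
that this pair unfolds $B$ \cite[Theorem 2.16]{HL}. Their proof constructs a
Frobenius $2$-Calabi--Yau category as a colimit of categories of modules over
preprojective algebras, and mutates its cluster tilting subcategories. It
excludes $2$-cycles by means of global dimension bounds for orbit categories, an
extension of Lenzing's trace theorem, and a study of fixed points of
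automorphisms of the tree. Later papers such as \cite{CHL,AL,Liu} quote the
theorem from \cite{HL}, and we know of no other proof.

We prove the theorem without these tools, and for all coverings at once.

\medskip\noindent
{\bf Theorem \ref{main}.}
{\em Every covering of an acyclic sign-skew-symmetric matrix $B$ is an unfolding
of $B$. In particular, $(Q(B),\Gamma)$ is an unfolding of $B$.}
\medskip

Two known results follow quickly.

(I) Berenstein, Fomin and Zelevinsky \cite[Problem 1.28]{BFZ} asked whether
acyclicity guarantees that sign-skew-symmetry survives all mutations. We recover
the answer given in \cite[Theorem 2.17]{HL}.

\medskip\noindent
{\bf Theorem \ref{total}.}
{\em An acyclic sign-skew-symmetric matrix is totally sign-skew-symmetric.}
\medskip

(II) Ahmad and Li \cite{AL} combined the unfolding theorem with sign-coherence
for finite quivers to obtain the next statement. Here it is a by-product of the
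induction.

\medskip\noindent
{\bf Theorem \ref{coherent}.}
{\em The $c$-vectors of an acyclic sign-skew-symmetric matrix are sign-coherent.}
\medskip

The idea of the proof is as follows. We attach to every vertex a representation
of the covering quiver, or the shift of one, beginning with the simple
representations. The Euler form of these objects gives the current quiver. Along
with the objects we carry a total order on the \emph{orbits}, such that all
extensions go forward. A mutation replaces each object by a cone. This cone is
indecomposable, so it lies in a single degree. That fact alone yields Lemma
\ref{key}, which both excludes the forbidden $2$-cycles and tells us where to put
the mutated orbit in the new order. We import only two textbook results: path
algebras are hereditary, and bounded complexes over a hereditary category split.

The closest earlier work is that of Speyer and Thomas \cite{ST}. They model the
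seeds of an acyclic skew-symmetrizable cluster algebra by noncrossing exceptional
sequences lying in two adjacent degrees, and we take this model from them. To
reorder a sequence before mutating it, they invoke the acyclicity of the Hom--Ext
quiver, due to Buan, Reiten and Thomas \cite{BRT}. The cones we use are those of
simple tilting (King and Qiu \cite{KQ}) and of the mutation of simple-minded
collections (Koenig and Yang \cite{KY}), and Lemma \ref{cones} is essentially
their standard computation. The results of \cite{ST,BRT} concern finite quivers
without a group action, and an order on the vertices does not rule out a cycle
through the orbits. What we add is the order on orbits, together with the direct
argument that it can be maintained. No result of these papers, or of \cite{HL},
is assumed.

Section \ref{s2} recalls coverings and the tree $Q(B)$, states the unfolding
theorem and derives Theorem \ref{total} from it. Section \ref{s3} introduces
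directed collections and their mutations. The unfolding theorem is proved in
Section \ref{s4}, and Section \ref{s5} treats $c$-vectors.

Throughout, $K$ is an arbitrary field and $x_+=\max(x,0)$.

\medskip

An integer matrix $B=(b_{ij})$ of size $n\times n$ is {\bf sign-skew-symmetric}
if $b_{ij}$ and $-b_{ji}$ have the same sign in $\{+,0,-\}$ for all $i,j$. Let
$\Delta(B)$ be the directed graph on $\{1,\dots,n\}$ with an arrow $i\to j$
whenever $b_{ij}>0$. We call $B$ {\bf acyclic} if $\Delta(B)$ has no oriented
cycle. The {\bf mutation} $\mu_k(B)=(b'_{ij})$ is given by
\begin{equation}\label{mut}
b'_{ij}=\begin{cases}
-b_{ij},& k\in\{i,j\},\\
b_{ij}+\frac12\bigl(|b_{ik}|b_{kj}+b_{ik}|b_{kj}|\bigr),&\text{otherwise.}
\end{cases}
\end{equation}
The same formula applies when $B$ is extended by further rows. If all matrices
obtained from $B$ by finite sequences of mutations are sign-skew-symmetric, then
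$B$ is {\bf totally sign-skew-symmetric}.

\section{Coverings, unfoldings and total sign-skew-symmetry}\label{s2}

The notions in this section are those of \cite[Section 2]{HL}. We include the
short proofs of the two elementary facts about them that we need.

\subsection{Orbit mutations and coverings}

Our quivers may be infinite, but they have no loops or $2$-cycles, and each
vertex meets finitely many arrows. We identify a quiver $Q$ with the
skew-symmetric matrix $(q_{uv})_{u,v\in Q_0}$, where $q_{uv}$ is the number of
arrows $u\to v$ minus the number of arrows $v\to u$. A {\bf $\Gamma$-quiver} is a
quiver with an action of a group $\Gamma$ on $Q_0$ that has finitely many orbits
and satisfies $q_{gu,gv}=q_{uv}$. By numbering parallel arrows, we let $\Gamma$
act on the arrows too. The orbit of $u$ is written $[u]$.

\begin{Definition}
A {\bf $\Gamma$-loop} is an arrow $w\to gw$ with $g\in\Gamma$. A
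{\bf $\Gamma$-$2$-cycle} is a path $w\to v\to gw$ with $v\notin[w]$. A
$\Gamma$-quiver is {\bf admissible} if it has neither. Equivalently, every orbit
$W$ satisfies
\begin{equation}\label{adm}
\begin{gathered}
q_{vw}=0\text{ for }v,w\in W,\text{ and for each }v\notin W\\
\text{the numbers }q_{vw}\ (w\in W)\text{ are all }\ge0\text{ or all }\le 0.
\end{gathered}
\end{equation}
The {\bf orbit mutation} of an admissible $Q$ at $W$ is the $\Gamma$-quiver
$\widetilde\mu_W(Q)=(q'_{uv})$, where
\begin{equation}\label{orbmut}
q'_{uv}=\begin{cases}
-q_{uv},& u\in W\text{ or }v\in W,\\
q_{uv}+\frac12\sum_{w\in W}\bigl(|q_{uw}|q_{wv}+q_{uw}|q_{wv}|\bigr),
&\text{otherwise.}
\end{cases}
\end{equation}
\end{Definition}

\begin{Definition}
For orbits $I,J$ of a $\Gamma$-quiver $Q$, put $b_{IJ}=\sum_{u\in I}q_{uv}$,
where $v\in J$ is arbitrary. Write $B(Q)=(b_{IJ})$. The pair $(Q,\Gamma)$ is a
{\bf covering} of $B$ if $Q$ is admissible and $B(Q)=B$ for a numbering of the
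orbits. A covering is an {\bf unfolding} if it stays admissible along every
finite sequence of orbit mutations.
\end{Definition}

\begin{Lemma}\label{fold}
Let $Q$ be admissible. Then $B(Q)$ is sign-skew-symmetric, and $b_{IJ}>0$ exactly
when some arrow goes from $I$ to $J$. Moreover,
$B(\widetilde\mu_W(Q))=\mu_W(B(Q))$ for each orbit $W$.
\end{Lemma}

\begin{proof}
Suppose that some arrow goes from $I$ to $J$. Translating it, we see that every
vertex of $J$ receives an arrow from $I$, and every vertex of $I$ sends one to
$J$. By \eqref{adm}, $b_{IJ}>0>b_{JI}$. If no arrow joins $I$ and $J$, both
entries vanish. This proves the first two claims.

For the last claim, fix $v\in J$ and sum \eqref{orbmut} over $u\in I$. If $I=W$
or $J=W$, we get $-b_{IJ}$. Otherwise, \eqref{adm} gives
$\sum_{u\in I}|q_{uw}|=|b_{IW}|$ for each $w\in W$, and
$\sum_{w\in W}|q_{wv}|=|b_{WJ}|$. Hence we get
$b_{IJ}+\frac12(|b_{IW}|b_{WJ}+b_{IW}|b_{WJ}|)$.
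\end{proof}

\subsection{The tree of an acyclic sign-skew-symmetric matrix}

\begin{Construction}[{\cite[Construction 2.6]{HL}}]\label{tree}
Let $B$ be acyclic and sign-skew-symmetric, with $\Delta(B)$ connected. Let $Q^i$
be the star whose centre has label $i$ and which has $|b_{ji}|$ leaves of label
$j$ for each $j$. The arrow at such a leaf points to the centre if $b_{ji}>0$,
and away from it if $b_{ji}<0$.

Start with $Q^1$. At each stage, take every vertex that was added as a leaf at
the previous stage. If its label is $i$, attach new leaves to it until it is the
centre of a copy of $Q^i$. Sign-skew-symmetry ensures that the one arrow already
present fits into $Q^i$. The union of all stages is a labelled tree $Q(B)$, and
$\Gamma$ is its group of label-preserving automorphisms. If $\Delta(B)$ is
disconnected, we take the disjoint union of the trees of its components.
\end{Construction}

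\begin{Proposition}\label{cover}
The pair $(Q(B),\Gamma)$ is a covering of $B$.
\end{Proposition}

\begin{proof}
We may assume that $\Delta(B)$ is connected, so that all labels occur. Let $u,u'$
have the same label. Suppose that $u\mapsto u'$ has been extended to a
label-preserving isomorphism between the balls of radius $r$ around them. A
vertex at distance $r$ from $u$ and its image have equally many neighbours of
each label outside these balls, and labels determine orientations. So the
isomorphism extends to radius $r+1$. In the limit we obtain $g\in\Gamma$ with
$gu=u'$. Thus the orbits are the label classes. Since the star around each vertex
of label $i$ is $Q^i$, condition \eqref{adm} holds and $B(Q(B))=B$.
\end{proof}

\subsection{The unfolding theorem and its first consequence}

\begin{Theorem}[Unfolding Theorem]\label{main}
Every covering of an acyclic sign-skew-symmetric matrix $B$ is an unfolding of
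$B$. In particular, $(Q(B),\Gamma)$ is an unfolding of $B$.
\end{Theorem}

The proof is prepared in Section \ref{s3} and completed in Section \ref{s4}.

\begin{Theorem}\label{total}
An acyclic sign-skew-symmetric matrix is totally sign-skew-symmetric.
\end{Theorem}

\begin{proof}
By Theorem \ref{main}, every quiver obtained from $Q(B)$ by orbit mutations is
admissible. By Lemma \ref{fold} and induction, every matrix obtained from $B$ by
mutations is covered by one of these quivers. It is therefore
sign-skew-symmetric, by the same lemma.
\end{proof}

\section{Directed collections in the derived category}\label{s3}

Fix a covering $(Q,\Gamma)$ of an acyclic sign-skew-symmetric matrix. By Lemma
\ref{fold}, the orbits can be totally ordered so that each arrow of $Q$ ends in a
strictly later orbit than the one in which it starts. In particular, $Q$ has no
oriented cycle.

\subsection{The derived category}

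Let $\cH$ be the category of $K$-representations of $Q$ of finite total
dimension, and let $\cD=D^b(\cH)$. The group $\Gamma$ acts on both by
translation. We write $\Hom^m(X,Y)=\Hom_{\cD}(X,Y[m])$.

Representations of a finite acyclic quiver form a hereditary category with
finite-dimensional $\Hom$ and $\Ext^1$ spaces \cite[Chapter III]{ARS}. Any Yoneda
extension in $\cH$ is supported on a finite full subquiver, so $\cH$ has the same
properties. Over a hereditary abelian category, every bounded complex is
isomorphic in the derived category to the direct sum of its shifted cohomology
objects \cite[Section 2.5]{Ke}. We use these facts in the following form.
\begin{itemize}
\item[(H1)] An indecomposable object of $\cD$ lies in $\cH[a]$ for some
$a\in\mathbb Z$.
\item[(H2)] If $X\in\cH[a]$ and $Y\in\cH[b]$, then $\Hom^m(X,Y)=0$ for
$m>1+a-b$.
\end{itemize}
In particular, for $X,Y\in\cH\cup\cH[1]$ we can have $\Hom^2(X,Y)\ne0$ only if
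$X\in\cH[1]$ and $Y\in\cH$.

The dimension vector $\dv X=\sum_m(-1)^m\dv H^m(X)$ is the class of $X$ in the
Grothendieck group of $\cD$. The Euler form
$\chi(X,Y)=\sum_m(-1)^m\dim\Hom^m(X,Y)$ is additive on triangles, so it is a
bilinear function of $\dv X$ and $\dv Y$.

\subsection{Directed collections and their quivers}

\begin{Definition}
A {\bf directed collection} is a family $S=(S_u)_{u\in Q_0}$ of objects of
$\cH\cup\cH[1]$, together with a total order $<$ on the orbits, such that:
\begin{itemize}
\item[(C1)] $\Hom^m(S_u,S_v)=0$ for $m\le0$, except that $\End(S_u)=K$;
\item[(C2)] $\Hom^1(S_u,S_v)\ne0$ implies $[u]<[v]$;
\item[(C3)] $gS_u\cong S_{gu}$ for all $g\in\Gamma$;
\item[(C4)] the graph that joins $u$ and $v$ whenever $\Hom^m(S_u,S_v)\neq0$ for
some $m$ is locally finite.
\end{itemize}
Its {\bf quiver} $Q_S$ is the $\Gamma$-quiver with entries
$q_{uv}=\chi(S_v,S_u)-\chi(S_u,S_v)$.
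\end{Definition}

From now on, $q_{uv}$ denotes an entry of $Q_S$. Put
$e^m_{uv}=\dim\Hom^m(S_u,S_v)$. By (C1) and (H2),
\begin{equation}\label{q}
q_{uv}=e^1_{uv}-e^2_{uv}-e^1_{vu}+e^2_{vu}.
\end{equation}
By (C3), the numbers $e^m_{uv}$ are $\Gamma$-invariant, and the objects indexed
by one orbit lie either all in $\cH$ or all in $\cH[1]$.

\begin{Example}\label{simples}
Let $L_u$ be the simple representation at $u$. The dimension of
$\Ext^1(L_u,L_v)$ is the number of arrows $u\to v$. So $(L_u)$, with the order
chosen at the start of this section, is a directed collection with quiver $Q$.
The same holds for $(L_u[1])$.
\end{Example}

\subsection{Mutation at an orbit}\label{ss:mut}

Let $S$ be a directed collection, and let $W$ be an orbit whose objects lie in
$\cH$. By (C1), (C2) and (H2),
\begin{equation}\label{rigid}
\Hom^m(S_w,S_{w'})=0\quad\text{for }w,w'\in W,\text{ unless }m=0\text{ and }w=w'.
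\end{equation}
For $w\in W$, put $S'_w=S_w[1]$. For $v\notin W$, put
$E_v=\bigoplus_{w\in W}S_w^{\oplus e^1_{vw}}$, a finite sum by (C4). Let
$\varphi_v\colon S_v\to E_v[1]$ be a morphism whose components form bases of the
spaces $\Hom^1(S_v,S_w)$. Define $S'_v$ by a triangle
\begin{equation}\label{tri}
E_v\longrightarrow S'_v\longrightarrow S_v\xrightarrow{\ \varphi_v\ }E_v[1].
\end{equation}

\begin{Lemma}\label{cones}
Let $u,v\notin W$ and $w\in W$.
\begin{enumerate}
\item $\Hom^1(S'_v,S_w)=0$, and $\Hom^m(S'_v,S_w)\cong\Hom^m(S_v,S_w)$ for
$m\ne1$.
\item $\Hom^m(S'_u,S'_v)\cong\Hom^m(S_u,S_v)$ for $m\le0$.
\item $\Hom^1(S'_u,S'_v)\ne0$ implies $[u]<[v]$.
\item The objects of $S'$ lie in $\cH\cup\cH[1]$ and satisfy {\rm(C1), (C3)} and
{\rm(C4)}.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Apply $\Hom(-,S_w)$ to \eqref{tri}. By \eqref{rigid}, the only term of the
long exact sequence that involves $E_v$ and can be nonzero is $\Hom^0(E_v,S_w)$.
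By the choice of $\varphi_v$, it maps bijectively onto $\Hom^1(S_v,S_w)$. The
claim follows.

(2) The triangles for $v$ and for $u$ give exact sequences
\begin{gather*}
\Hom^m(S'_u,E_v)\to\Hom^m(S'_u,S'_v)\xrightarrow{\alpha}\Hom^m(S'_u,S_v)
\to\Hom^{m+1}(S'_u,E_v),\\
\Hom^{m-1}(E_u,S_v)\to\Hom^m(S_u,S_v)\xrightarrow{\beta}\Hom^m(S'_u,S_v)
\to\Hom^m(E_u,S_v).
\end{gather*}
For $m\le0$, the four outer terms vanish by (1) and (C1). So $\alpha$ and $\beta$
are bijective.

(3) Take $m=1$ in these sequences. By (1), $\alpha$ is injective. So if
$\Hom^1(S'_u,S'_v)\ne0$, then $\Hom^1(S_u,S_v)\ne0$ or $\Hom^1(E_u,S_v)\ne0$. By
(C2), the first case gives $[u]<[v]$ and the second gives $[u]<W<[v]$.

(4) By (2), $\End(S'_v)=K$, so $S'_v$ is indecomposable. By \eqref{tri}, its
cohomology is confined to degrees $-1$ and $0$. Hence $S'_v\in\cH\cup\cH[1]$ by
(H1).

Condition (C1) holds for two vertices outside $W$ by (2), and for two vertices in
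$W$ by \eqref{rigid}. For the mixed pairs, let $m\le0$. Then
$\Hom^m(S'_v,S'_w)=\Hom^{m+1}(S'_v,S_w)=0$ by (1). Also
$\Hom^m(S'_w,S'_v)=\Hom^{m-1}(S_w,S'_v)=0$, because $\Hom^{m-1}(S_w,-)$ vanishes
on $E_v$ and on $S_v$.

Condition (C3) holds because $\varphi_v$ is unique up to an automorphism of
$E_v[1]$. Finally, each $S'_v$ is built by shifts and extensions from objects
indexed by $v$ and its neighbours in the graph of (C4). So vertices that are
joined for $S'$ are at distance at most $3$ for $S$, which gives (C4).
\end{proof}

\section{Proof of the unfolding theorem}\label{s4}

We keep the setting of Subsection \ref{ss:mut}. It remains to order the orbits
for $S'$ and to compute its quiver. Both tasks depend on two sets of orbits,
\[
\cN=\{[u] : e^2_{uw}\ne0\text{ for some }w\in W\},\qquad
\cP=\{[v] : e^1_{vw}\ne0\text{ for some }w\in W\}.
\]
By \eqref{rigid}, neither set contains $W$. Define a total order $\prec$ on the
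orbits other than $W$ as follows. Those whose \emph{new} objects lie in $\cH[1]$
come first, and those whose new objects lie in $\cH$ come second. Within each of
the two groups, we keep the order $<$.

\begin{Lemma}\label{key}
If $[u]\in\cN$ and $[v]\in\cP$, then $[u]\prec[v]$. In particular,
$\cN\cap\cP=\emptyset$.
\end{Lemma}

\begin{proof}
Fix $w\in W$. After translating $u$ and $v$ separately, we may assume that
$e^2_{uw}\ne0$ and $e^1_{vw}\ne0$. By Lemma \ref{cones}(1),
$\Hom^2(S'_u,S_w)\neq0$, so $S'_u\in\cH[1]$ by (H2). If $S'_v\in\cH$, then
$[u]\prec[v]$ by definition.

Suppose that $S'_v\in\cH[1]$. Then \eqref{tri} and (H2) give an exact sequence
\[
\Hom^1(S_u,S_v)\longrightarrow\Hom^2(S_u,E_v)\longrightarrow\Hom^2(S_u,S'_v)=0.
\]
The middle term is nonzero, since $S_w$ is a summand of $E_v$. Hence
$\Hom^1(S_u,S_v)\ne0$, and $[u]<[v]$ by (C2). As $S'_u$ and $S'_v$ both lie in
$\cH[1]$, this means that $[u]\prec[v]$.
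\end{proof}

\begin{Proposition}\label{step}
Let $S$ be a directed collection. Then $Q_S$ is admissible, and for every orbit
$W$ there is a directed collection $S'$ with $Q_{S'}=\widetilde\mu_W(Q_S)$. Its
dimension vectors are
\begin{equation}\label{dims}
\dv S'_w=-\dv S_w\quad(w\in W),\qquad
\dv S'_v=\dv S_v+\sum_{w\in W}(\varepsilon q_{vw})_+\dv S_w\quad(v\notin W),
\end{equation}
where $\varepsilon=1$ if the objects of $W$ lie in $\cH$, and $\varepsilon=-1$ if
they lie in $\cH[1]$.
\end{Proposition}

\begin{proof}
Let $W$ be any orbit. We verify \eqref{adm} for $W$ and construct $S'$. Assume
first that $\varepsilon=1$, and take the family $S'$ of Subsection \ref{ss:mut}.

\smallskip
\emph{Signs.} Let $w\in W$. For every vertex $v$ we have $e^2_{wv}=0$ by (H2), so
\eqref{q} becomes
\[
q_{vw}=e^1_{vw}-e^1_{wv}-e^2_{vw}.
\]
If $v\in W$, this is $0$ by \eqref{rigid}. If $[v]\in\cP$, then $[v]<W$, so
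$e^1_{wv}=0$; also $e^2_{vw}=0$ by Lemma \ref{key}. Thus $q_{vw}=e^1_{vw}\ge0$.
If $[v]\notin\cP$, then $e^1_{vw}=0$ and $q_{vw}\le0$. This proves \eqref{adm}.
It also shows that $e^1_{vw}=(q_{vw})_+$ in all cases, so \eqref{dims} follows
from \eqref{tri}.

\smallskip
\emph{The new order.} By Lemma \ref{key}, we can insert $W$ into the order
$\prec$ after all members of $\cN$ and before all members of $\cP$. We check (C2)
for $S'$ and this order. Let $u,v\notin W$ and $w\in W$.
\begin{itemize}
\item If $\Hom^1(S'_u,S'_v)\ne0$, then $[u]<[v]$ by Lemma \ref{cones}(3). By
(H2), we cannot have both $S'_u\in\cH$ and $S'_v\in\cH[1]$. So $[u]\prec[v]$.
\item If $\Hom^1(S'_u,S'_w)=\Hom^2(S'_u,S_w)$ is nonzero, then $[u]\in\cN$ by
Lemma \ref{cones}(1). So $[u]\prec W$.
\item If $\Hom^1(S'_w,S'_v)=\Hom^0(S_w,S'_v)$ is nonzero, then $E_v\neq0$, since
otherwise $S'_v\cong S_v$ and (C1) fails for $S$. So $[v]\in\cP$ and $W\prec[v]$.
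\end{itemize}
There are no extensions within $W$, by \eqref{rigid}. Together with Lemma
\ref{cones}(4), this shows that $S'$ is a directed collection.

\smallskip
\emph{The new quiver.} Use \eqref{dims}, the bilinearity of $\chi$, and the
vanishing of $q$ on $W\times W$. The entry of $Q_{S'}$ at $(u,v)$ is $-q_{uv}$ if
$u\in W$ or $v\in W$. Otherwise it is
\[
q_{uv}+\sum_{w\in W}\bigl((q_{uw})_+\,q_{wv}+q_{uw}\,(-q_{wv})_+\bigr).
\]
Since $x_+y+x(-y)_+=\frac12(|x|y+x|y|)$, this agrees with \eqref{orbmut}.

\smallskip
\emph{The case $\varepsilon=-1$.} The pair $(Q^{\mathrm{op}},\Gamma)$ also covers
an acyclic sign-skew-symmetric matrix. Let $D$ be the $K$-dual, and put
$X^*=(DX)[1]$. This is an involutive duality between the derived categories of
$Q$ and $Q^{\mathrm{op}}$. It commutes with $\Gamma$, exchanges representations
with shifted representations, and satisfies
\[
\Hom^m(X^*,Y^*)\cong\Hom^m(Y,X),\qquad \dv X^*=-\dv X.
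\]
So $S^*=(S_u^*)$, with the reversed order, is a directed collection for
$Q^{\mathrm{op}}$, and its quiver has entries $-q_{uv}$. The case already treated
applies to $S^*$ and $W$. Both \eqref{adm} and \eqref{orbmut} are compatible with
negating all entries. Hence \eqref{adm} holds for $Q_S$ and $W$, and
$S'=((S^*)')^*$ has the required properties.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $(Q,\Gamma)$ be a covering of $B$. By Example \ref{simples}, $Q$ is the
quiver of a directed collection. By Proposition \ref{step}, the quiver of a
directed collection is admissible, and each of its orbit mutations is again the
quiver of a directed collection. So $Q$ stays admissible along every sequence of
orbit mutations. By Proposition \ref{cover}, this applies to $(Q(B),\Gamma)$.
\end{proof}

\begin{Remark}
(1) When $S_v=Y[1]$ with $Y\in\cH$, the object $S'_v$ is the cone of a
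homomorphism $Y\to E_v$. The two cases in the proof of Lemma \ref{key} are those
in which this map is injective and surjective, respectively. This dichotomy goes
back to Happel and Ringel \cite[Lemma 4.1]{HR}. Here it comes from
$\End(S'_v)=K$.

(2) The acyclicity of $B$ serves to start the induction, and it cannot be
dropped. An oriented hexagon with its half-turn is admissible, but one orbit
mutation creates a $\Gamma$-$2$-cycle \cite[Section 2]{Du}.
\end{Remark}

\section{Application to $c$-vectors}\label{s5}

Let $B$ be an acyclic sign-skew-symmetric $n\times n$ matrix. Place the identity
matrix below $B$, and apply a sequence of mutations in directions from
$\{1,\dots,n\}$. The columns $c_1,\dots,c_n$ of the resulting lower block are
called {\bf $c$-vectors}. A vector is {\bf sign-coherent} if its entries are all
$\ge0$ or all $\le0$.

\begin{Theorem}\label{coherent}
The $c$-vectors of an acyclic sign-skew-symmetric matrix are sign-coherent.
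\end{Theorem}

\begin{proof}
Choose a covering $(Q,\Gamma)$ of $B$, with orbits $I_1,\dots,I_n$. For
$X\in\cD$, let $c(X)\in\mathbb Z^n$ have $i$th entry
$-\sum_{u\in I_i}(\dv X)_u$. Then $c(X)\ge0$ on $\cH[1]$ and $c(X)\le0$ on $\cH$.
Start from the collection $(L_u[1])$, and follow the given mutations using
Proposition \ref{step}. By Lemma \ref{fold}, the upper block $(b_{ij})$ is
$B(Q_S)$ at each stage. It suffices to show that $c_j=c(S_v)$ for all $v\in I_j$.

This holds at the start. Suppose that it holds for $S$, and mutate at $k$, with
$W=I_k$ and $\varepsilon$ as in Proposition \ref{step}. Then
$-\varepsilon c_k\ge0$, so \eqref{mut} gives
\[
c'_k=-c_k,\qquad c'_j=c_j+(-\varepsilon b_{kj})_+\,c_k\quad(j\ne k).
\]
For $v\in I_j$, condition \eqref{adm} gives
$\sum_{w\in W}(\varepsilon q_{vw})_+=(-\varepsilon b_{kj})_+$. Comparing with
\eqref{dims}, we obtain $c'_j=c(S'_v)$ for all $j$ and all $v\in I_j$.
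\end{proof}

\begin{Remark}
In \cite[Section 7]{HL}, positivity and the constant term of $F$-polynomials are
transferred from the skew-symmetric case to the acyclic sign-skew-symmetric case.
We do not repeat those deductions. They use Sections 3--6 of \cite{HL} only
through the unfolding theorem, so the proof above can replace those sections.
\end{Remark}

\end{document}
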